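\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\n}{{\mathbf n}}
\renewcommand{\phi}{\varphi}
\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Eigenfunctions and stable elliptic orbits]{$L^p$ norms of eigenfunctions in the presence of a stable elliptic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toth and Zelditch conjectured that a compact Riemannian $n$-manifold with a stable elliptic closed geodesic has eigenfunctions whose sup norms grow like $\lambda^{\frac{n-1}{4}}$, the rate of Gaussian beams. We disprove this by a power of $\lambda$ in every dimension $n\ge3$. For $n\ge5$ the metric can be real analytic, with no Floquet multiplier a root of unity. These orbits satisfy a resonance relation. We also construct smooth metrics with a completely non-resonant elliptic orbit for which no sequence of eigenfunctions attains the $L^p$ norms of Gaussian beams, $2<p<\frac{2(n+1)}{n-1}$.
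\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, and consider its eigenfunctions
$$\Delta\phi=\lambda^2\phi,\qquad \|\phi\|_{L^2}=1,\qquad\lambda>0 .$$
We ask whether a stable closed geodesic forces some of them to be large. A closed geodesic is {\it stable elliptic} if its linear Poincar\'e map is diagonalizable with eigenvalues (multipliers) $e^{\pm2\pi i\omega_j}\ne1$, where $\omega_1,\dots,\omega_{n-1}\in\R$. We call it {\it irrational} if every $\omega_j$ is irrational, and {\it non-resonant} if $1,\omega_1,\dots,\omega_{n-1}$ are rationally independent.

A non-resonant orbit carries Gaussian beams \cite{BL,R}. These are normalized quasi-modes $v$, with error $O(\lambda^{-\infty})$, which live in a tube of radius $\lambda^{-1/2}$ and satisfy
\begin{equation}\label{RATE}
\|v\|_{L^p}\asymp\lambda^{\frac{(n-1)(p-2)}{4p}},\qquad \|v\|_{L^\infty}\asymp\lambda^{\frac{n-1}4}.
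\end{equation}
For $2<p\le\frac{2(n+1)}{n-1}$ this is the largest rate allowed by Sogge's bounds \cite{S}. Toth and Zelditch \cite{TZ} proved that true eigenfunctions reach (\ref{RATE}), up to $\lambda^{-\epsilon}$, when $\Delta$ is quantum integrable and the geodesic is an Eliasson non-degenerate singular leaf. They conjectured that every compact manifold with a stable elliptic orbit has a sequence of eigenfunctions with sup norms growing at the rate $\lambda^{\frac{n-1}4}$. Our main result is that this is false.

\begin{theo}\label{MAIN}
For every $n\ge5$ there is a closed real analytic $(M^n,g)$ with an irrational stable elliptic closed geodesic, such that every normalized eigenfunction satisfies
$$\|\phi\|_{L^\infty}\le C\lambda^{\frac{n-1}4-\frac1{60}}.$$
\end{theo}

The bound applies to all elements of each eigenspace. By interpolation, the $L^p$ rate in (\ref{RATE}) is also missed by a power for every $p>2$. A simpler example, in which one multiplier is $-1$, covers $n\ge3$ and shows that neither nonlinear stability nor very accurate quasi-modes can rescue the conjecture.

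\begin{theo}\label{HEIS}
For every $n\ge3$ there is a closed smooth $(M^n,g)$ with a stable elliptic closed geodesic which is Lyapunov stable and carries normalized quasi-modes with
$$\|(\Delta-\lambda_k^2)v_k\|_{L^2}\le Ce^{-c\lambda_k},\qquad\|v_k\|_{L^\infty}\ge c\lambda_k^{\frac{n-1}4},\qquad\lambda_k\to\infty,$$
while every normalized eigenfunction satisfies $\|\phi\|_{L^\infty}\le C\lambda^{\frac{n-2}4}$.
\end{theo}

In both theorems the Poincar\'e map has a double eigenvalue. Our third result shows that quasi-modes fail to produce modes even when there is no resonance at all.

\begin{theo}\label{NONRES}
For every odd $n\ge11$ the $n$-torus has a smooth metric with a non-resonant stable elliptic closed geodesic, such that normalized eigenfunctions satisfy, as $\lambda\to\infty$,
\begin{equation}\label{KN}
\sup_\varsigma\int_{\{d(\cdot,\varsigma)\le\lambda^{-1/2}\}}|\phi|^2\,dvol\longrightarrow0,
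\end{equation}
where $\varsigma$ runs over all geodesic segments of unit length. Consequently
$$\|\phi\|_{L^p}=o\big(\lambda^{\frac{(n-1)(p-2)}{4p}}\big),\qquad 2<p<\tfrac{2(n+1)}{n-1}.$$
\end{theo}

The last assertion is equivalent to (\ref{KN}) by Blair--Sogge \cite[Corollary 1.2]{BS}.

Theorem \ref{MAIN} has a geometric and an analytic ingredient. The first is a Kaluza--Klein metric with fibre $S^2$ in which the curvature of the connection cancels the linear drift of geodesics along the fibre. The orbit is then stable, while its Gaussian beam is spread over many eigenspaces of the fibre. The second is an estimate for systems of ordinary differential equations, which keeps all the other eigenfunctions small. We write $D=-i\,d/dx$, $|\cdot|$ for pointwise norms and $\|\cdot\|$ for $L^2$ norms.

\begin{lem}\label{ODE}
Let $\Lambda\ge1$ and let $Q(x)$ be a Hermitian matrix depending smoothly on $x\in S^1$, with
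$$|Q^{(j)}|\le C_0\Lambda^2\quad(0\le j\le4),\qquad |[Q,Q']|\le C_0\Lambda^3 .$$
If $\|f\|\le1$ and $\|(D^2+Q)f\|\le C_0\Lambda$, then
$$\sup_x\big(|Q(x)f(x)|+|Q'(x)f(x)|\big)\le C\Lambda^{2+\frac16},$$
where $C$ depends only on $C_0$, and not on the size of the matrix.
\end{lem}

This is an elementary relative of the restriction estimate for curved hypersurfaces \cite{BGT,HT}.

We close with the relation to earlier work. Arnol'd \cite{A} observed that symmetry can split a quasi-mode among finitely many modes, which changes sup norms only by a constant. In the positive direction, Donnelly \cite{D} obtained the rate $\lambda^{\frac{n-1}4}$ for certain metrics with a circle action, and Colin de Verdi\`ere \cite{CV} found modes located on an irrational elliptic geodesic for almost every metric in a family on a surface. Known improvements of Sogge's bounds for small $p$ rely on expansion of the linearized flow, which an elliptic orbit excludes; see \cite{B}. We know of no earlier example in which an elliptic orbit is present and all eigenfunctions are smaller than its beams. The construction for Theorem \ref{NONRES} is a quantum counterpart of the use of Liouville frequencies and flat perturbations in dynamics \cite{AK,Do,F}. The device of two frequencies that take turns being almost rational appears in \cite{Y}. Our control of multiplicities follows Uhlenbeck \cite{U} and its equivariant versions \cite{JZ,CJLS}.

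\section{Geometry of the resonant examples}

\subsection{A metric on $T^3\times S^2$}\label{SPHERE}
Use coordinates $w,x\in\R/2\pi\Z$, $t\in\R/(2\pi/\kappa)\Z$ and $y\in S^2$. Let $\omega,\xi,\tau$ be dual to $w,x,t$, and let $L=(L_1,L_2,L_3)$ be the angular momentum on $S^2$. Put
$$V=2-\cos x,\qquad\n=(\sin x,0,\cos x),\qquad u=\sin w-\tfrac13\sin^3w,$$
$$b=1+s_1u^2,\qquad c=c_0(1+s_2u),\qquad c_0=\frac{s^2}{1-2s^2}.$$
Note that $u'=\cos^3w$. Define a real analytic metric by the Hamiltonian
\begin{equation}\label{METRIC}
2H=S\omega^2+b(w)\big[\xi^2+V(x)(\tau+s\,\n(x)\cdot L)^2\big]+c(w)|L|^2 .
\end{equation}
The parameters satisfy $\kappa,S>0$, $0<s<\frac12$, $0<s_1<10^{-4}c_0$ and $\frac14<s_2<\frac12$.

\begin{lem}\label{STABLE}
The circle $\gamma=\{w=x=0,\ y=(0,0,1)\}$ is a closed geodesic. It is irrational stable elliptic provided that $s/\kappa$, $1/(\sqrt2\kappa)$ and $\sqrt{Ss_1}/\kappa$ are irrational.
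\end{lem}

\begin{proof}
Let $p_1,p_2$ be dual to $y_1,y_2$ near the north pole. At $\tau=1$ the function $H$ has a critical point at the origin of the remaining variables, with quadratic part
$$\tfrac12(S\omega^2+s_1w^2)+\tfrac12(\xi^2+\tfrac12x^2)+s(y_1p_2-y_2p_1-xp_2)+\tfrac12c_0(p_1^2+p_2^2).$$
So $\gamma$ is a geodesic, and its linear Poincar\'e map is the time $2\pi/\kappa$ map of this quadratic Hamiltonian. The variable $w$ oscillates with frequency $\sqrt{Ss_1}$. With $Y=y_1+iy_2$ and $p=p_1+ip_2$, the other equations are
$$\dot p=isp,\qquad\ddot x+\tfrac12x=sp_2,\qquad\dot Y-isY=c_0p-isx .$$
Thus $x=2sp_2/(1-2s^2)+x_{\rm free}$, where $x_{\rm free}$ has frequencies $\pm1/\sqrt2$. By the choice of $c_0$,
$$\dot Y-isY=c_0\bar p-is\,x_{\rm free}.$$
The right side does not contain the frequency $s$. Hence all solutions are bounded, and the flow is diagonalizable with frequencies $s$, $s$, $1/\sqrt2$ and $\sqrt{Ss_1}$.
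\end{proof}

\subsection{A Heisenberg slab}\label{SLAB}
Let $A(x)$ be smooth, odd and $2\pi$-periodic, with $A(x)=x$ for $|x|\le1$. On the torus with $x,t\in\R/2\pi\Z$ and $y\in\R/(2\pi/\kappa)\Z$ consider
\begin{equation}\label{NIL}
g=dx^2+dy^2+s^{-1}(dt-A(x)dy)^2,\qquad 2H=\xi^2+(\eta+A\tau)^2+s\tau^2 .
\end{equation}
Let $M^3$ be the quotient by the free isometric involution $(x,y,t)\mapsto(-x,-y,t+\pi)$, and let $\gamma=\{x=y=0\}$.

Near $\gamma$ put $v=\eta+x\tau$. The vector $(\xi,v)$ rotates with angular velocity $\tau$, while $x-v/\tau$ and $y+\xi/\tau$ are constant. The involution changes the signs of these four coordinates. So $\gamma$ is a Lyapunov stable closed geodesic, and its Poincar\'e map is diagonalizable with eigenvalues $-1,-1,-e^{\pm i\pi/s}$. We take $s>0$ irrational.

For even $k>0$ the function
\begin{equation}\label{BEAM}
k^{1/2}\exp\big(ikt-\tfrac{i}{2}kxy-\tfrac14k(x^2+y^2)\big)
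\end{equation}
is invariant under the involution and solves $\Delta v_k=(sk^2+k)v_k$ near $\gamma$. Cutting it off gives the quasi-modes of Theorem \ref{HEIS} for $n=3$.

\section{Separation of variables}

We use one external estimate \cite[Theorem 3]{BGT}: on a fixed closed manifold, a normalized eigenfunction satisfies
\begin{equation}\label{RESTR}
\|\phi\|_{L^2(\Sigma)}\le C(1+\lambda)^{1/4}
\end{equation}
on a smooth hypersurface $\Sigma$. We apply it to the fibres of a submersion onto a circle. The proof in \cite{BGT} is local and gives one constant for all the fibres.

\subsection{Multiplicities}
Since we want to bound every element of an eigenspace, we must limit the coincidences between separated eigenvalues. We use Rellich's theorem that the eigenvalues of a self-adjoint analytic family with compact resolvent can be arranged as real analytic functions \cite[Ch.~VII]{K}.

\begin{lem}\label{MULT}
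Let $P(\tau)$, $\tau\in\R$, be such a family, with $\inf{\rm Spec}\,P(\tau)\to\infty$ as $|\tau|\to\infty$. Suppose the eigenvalues of $P(0)$ have multiplicity at most $\mu$, and let ${\mathcal T}\subset\R$ be countable. Then for all but countably many $\kappa>0$, no number is an eigenvalue of $P(\kappa\tau)$, $\tau\in{\mathcal T}$, for more than $\mu$ values of $|\tau|$.
\end{lem}

\begin{proof}
Let $e_i$ be the analytic branches. Outside a countable set of $\kappa$, an equality $e_i(\kappa\tau)=e_j(\kappa\tau')$ with $\tau,\tau'\in{\mathcal T}$ occurs only if it holds identically in $\kappa$. Then $e_i(0)=e_j(0)$, so at most $\mu$ branches take part in any coincidence. If $i=j$ and $|\tau|<|\tau'|$, iterating $e_i(r)=e_i(r\tau/\tau')$ shows that $e_i$ is constant, which is impossible.
\end{proof}

\subsection{Raising the dimension}\label{RAISE}
Suppose that all normalized eigenfunctions of $(N,h)$ are $O((1+\lambda)^\sigma)$, with $\sigma\ge0$. On $S^1\times N$ take the metric
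$$dw^2+\kappa^{-2}(2-\cos w)^{-1}h .$$
Its separated eigenfunctions are $\psi(w)U$, where $\Delta_hU=EU$ and $\psi$ is an eigenfunction of a periodic Sturm--Liouville operator with potential $\kappa^2E(2-\cos w)$. Apply Lemma \ref{MULT} with $\mu=2$ and ${\mathcal T}=\{\sqrt E\}$. For generic $\kappa$, each eigenfunction is an orthogonal sum of at most four such products. Since $E\lesssim\lambda^2$, and $|\psi|\lesssim\lambda^{1/4}$ by (\ref{RESTR}), all eigenfunctions are $O(\lambda^{\sigma+1/4})$.

A closed geodesic $\gamma\subset N$ of length $l$ gives the closed geodesic $\{0\}\times\gamma$. It has two new multipliers $e^{\pm il/(\sqrt2\kappa)}$, which for generic $\kappa$ are not roots of unity. Lyapunov stability persists, because $|\xi|_h$ is conserved and geodesics project to reparametrized geodesics of $N$. Finally, a quasi-mode on $N$ with quasi-eigenvalue $E$ may be multiplied by the ground state $\psi$. The ground state energy is at most $\kappa^2E+C\sqrt E$, so half the mass of $\psi$ lies in $|w|\lesssim E^{-1/4}$, and $\|\psi\|_{L^\infty}\gtrsim E^{1/8}$.

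It is therefore enough to prove Theorem \ref{MAIN} for $n=5$ and Theorem \ref{HEIS} for $n=3$.

\subsection{Proof of Theorem \ref{HEIS}}
On the torus of \S\ref{SLAB} the separated eigenfunctions are $e^{i(\kappa my+kt)}\psi(x)$, where
$$-\psi''+(\kappa m+kA)^2\psi=(\lambda^2-sk^2)\psi .$$
By Lemma \ref{MULT} we can fix $\kappa$ so that, for each $k$, any eigenvalue occurs for at most four values of $m$. The operator on the left does not involve $s$, so for all but countably many $s$ the value $\lambda^2$ determines $|k|$. All multiplicities are then at most $16$. The modulus of a separated eigenfunction depends only on $x$, so by (\ref{RESTR}) it is $O(\lambda^{1/4})$. The same bound follows for all eigenfunctions on the torus and on $M^3$. Together with \S\ref{SLAB}, this proves the theorem. \qed

\subsection{The spectrum of $T^3\times S^2$}
Now let $L$ denote the angular momentum operators, and let ${\mathcal H}_\ell$ be the spherical harmonics of degree $\ell$. The metric (\ref{METRIC}) has volume density proportional to $(bc)^{-1}V^{-1/2}$, and
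$$\Delta=-S\,bc\,\partial_w(bc)^{-1}\partial_w+bP+c\Delta_{S^2},$$
$$P=-V^{1/2}\partial_xV^{-1/2}\partial_x+V(D_t+s\,\n\cdot L)^2 .$$
The operators $P$, $D_t$ and $\Delta_{S^2}$ commute. Also $P+\Delta_{S^2}$ is the Laplacian of a metric on $T^2\times S^2$.

\begin{lem}\label{EIGHT}
The parameters can be chosen so that Lemma \ref{STABLE} applies and every eigenfunction is an orthogonal sum of at most eight eigenfunctions of the form
\begin{equation}\label{SEP}
\psi(w)e^{i\tau t}f(x,y),\qquad f(x,\cdot)\in{\mathcal H}_\ell,\qquad P(e^{i\tau t}f)=Ee^{i\tau t}f,
\end{equation}
with $\psi$ real.
\end{lem}

\begin{proof}
At $s=0$ the operator $P$ is scalar. By Lemma \ref{MULT}, for generic $\kappa$ each $E$ then occurs for at most four $\tau\in\kappa\Z$. Fix such a $\kappa$. For each $(\tau,\ell)$ the eigenvalues of $P$ are analytic in $s$. Outside a countable set of $s$, every coincidence between them is an identity, and so holds at $s=0$. For such $s$, each pair $(E,\ell)$ occurs for at most four $\tau$. Fix such an $s$.

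The equation for $\psi$ is symmetric under $w\mapsto\pi-w$, so it splits into a Dirichlet and a Neumann problem on $[-\frac\pi2,\frac\pi2]$. Their eigenvalues are simple, hence analytic in $(S,s_1,s_2)$ on $\{S>0,\ |s_1|,|s_2|<1\}$. At $s_1=s_2=0$ they equal $Sj^2+E+c_0\ell(\ell+1)$. Their $s_1$-derivative there is $E\int u^2\psi_j^2$ plus a term independent of $E$ and $\ell$. So if two of these functions, for the same boundary condition, are identical, they have the same $j$, the same $E$, and hence the same $\ell$. For almost every $(S,s_1,s_2)$, each eigenvalue of $\Delta$ therefore comes from at most one triple $(j,E,\ell)$ for each boundary condition. The irrationality conditions of Lemma \ref{STABLE} exclude only null sets.
\end{proof}

\section{Upper bounds on $L^\infty$ norms}

\subsection{Proof of Lemma \ref{ODE}}
Put $K=D^2+Q$. The hypotheses give $\|f'\|\lesssim\Lambda$. Let $G$ be $\Lambda^{-2}Q$ or $\Lambda^{-2}Q'$, and put $g=Gf$. From
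$$Kg=GKf+[Q,G]f-2G'f'-G''f$$
we get $\|g\|\lesssim1$ and $\|g'\|+\|Kg\|\lesssim\Lambda$. We must show that $|g|\lesssim\Lambda^{1/6}$.

Let $h$ be a fixed function with $h,h',h''$ bounded. Expanding $Q=\sum\hat Q_me^{imx}$ and using $\sum m^2|\hat Q_m|\lesssim\Lambda^2$, we obtain in operator norm
\begin{equation}\label{COMM}
[K,h(D/R)]=\frac iRh'(D/R)Q'+O\Big(\frac{\Lambda^2}{R^2}\Big)=\frac iRQ'h'(D/R)+O\Big(\frac{\Lambda^2}{R^2}\Big).
\end{equation}

\noindent{\it Step 1.} Let $\Pi_R$ be the projection onto frequencies of size at most $R$. We claim that
\begin{equation}\label{LOW}
\|\Pi_Rg\|^2\lesssim R/\Lambda\qquad(R\ge\Lambda^{2/3}).
\end{equation}
We may assume $R\le\Lambda$. If $G=\Lambda^{-2}Q$, then $g=\Lambda^{-2}(Kf-D^2f)$, so $\|\Pi_Rg\|\lesssim\Lambda^{-1}+R^2\Lambda^{-2}$, which suffices. If $G=\Lambda^{-2}Q'$, take $h=\arctan$. Since $\|Kf\|+\|Kg\|\lesssim\Lambda$, we have $\langle[K,h(D/R)]f,g\rangle=O(\Lambda)$. By (\ref{COMM}),
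$$\Lambda^2R^{-1}\langle h'(D/R)g,g\rangle\lesssim\Lambda .$$
This proves (\ref{LOW}), because $h'>0$ everywhere and $h'\ge\frac12$ on $[-1,1]$.

\noindent{\it Step 2.} Take a dyadic partition of unity generated by $\chi\in C_0^\infty(\frac12,\frac32)$. For dyadic $R\ge\Lambda^{2/3}$ put $g_R=\chi(\pm D/R)g$. By (\ref{COMM}) and (\ref{LOW}),
$$\|Kg_R\|\,\|g_R\|\lesssim\big(\Lambda+\Lambda^2R^{-1}\|\Pi_{2R}g\|\big)\|\Pi_{2R}g\|\lesssim\Lambda .$$
The current $J(x)={\rm Im}\langle g_R'(x),g_R(x)\rangle$ satisfies $J'=-{\rm Im}\langle Kg_R,g_R\rangle$. Hence $\int(|J|+|J'|)\lesssim\Lambda$, and so $|J|\lesssim\Lambda$ everywhere. Bernstein's inequality gives
$$\sup|g_R'\mp iRg_R|\le\tfrac12R\sup|g_R| .$$
At a maximum point of $|g_R|$ we therefore have $|J|\ge\frac12R\sup|g_R|^2$. Thus $|g_R|\lesssim(\Lambda/R)^{1/2}$, and these bounds sum to $O(\Lambda^{1/6})$.

The rest of $g$ has frequencies at most $R_0\asymp\Lambda^{2/3}$. By Cauchy--Schwarz and (\ref{LOW}) it is $O(R_0^{1/2}(R_0/\Lambda)^{1/2})=O(\Lambda^{1/6})$. \qed

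\subsection{Proof of Theorem \ref{MAIN}}
By Lemma \ref{EIGHT} it is enough to bound one function (\ref{SEP}), with both factors normalized, by $C\lambda^{59/60}$. Put $\Lambda^2=1+E+\ell(\ell+1)$. Then $|\tau|\lesssim\Lambda\lesssim\lambda$. We write $|f(x)|$ for the norm of $f(x,\cdot)$ in ${\mathcal H}_\ell$. From (\ref{RESTR}) and the addition theorem,
\begin{equation}\label{CRUDE}
|\psi|\lesssim\lambda^{1/4},\qquad|f(x)|\lesssim\Lambda^{1/4},\qquad|f(x,y)|\lesssim\Lambda^{1/2}|f(x)| .
\end{equation}
These give the Gaussian beam rate $\lambda$. We may assume that $\Lambda$ is large. We gain a power in $\psi$ when $\ell$ is comparable to $\Lambda$, and in $f$ otherwise.

\subsubsection{The case $\ell\ge\Lambda/10$}
We show that $|\psi|\lesssim\Lambda^{1/6}$, which gives the bound $\lambda^{11/12}$. After multiplication by $(bc)^{-1/2}$, the function $\psi$ solves $-\psi''+Q\psi=O(1)\psi$, where
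$$SQ=(1+s_1u^2)E+c_0(1+s_2u)\ell(\ell+1)-\lambda^2 .$$
The restrictions on $s_1$ and $s_2$ give $\partial Q/\partial u\asymp\Lambda^2$.

Fix $w_0$ and put
$$d=\max(|\cos w_0|,\Lambda^{-1/3}),\qquad\tilde\Lambda=\Lambda d^3\ge1,\qquad w=w_0+vd/10\quad(|v|\le\pi).$$
In the variable $v$ we have $\|\psi\|^2\lesssim1/d$. Since $u'=\cos^3w$, the derivatives of orders $1$ to $4$ of the rescaled potential $\tilde Q=(d/10)^2Q$ are $O(\tilde\Lambda^2)$. We claim that
\begin{equation}\label{LOCAL}
|\psi(w_0)|\lesssim\tilde\Lambda^{1/6}\|\psi\|_{L^2(dv)},
\end{equation}
which gives $|\psi(w_0)|^2\lesssim\tilde\Lambda^{1/3}/d=\Lambda^{1/3}$.

Suppose first that $|\tilde Q(0)|\ge C_1\tilde\Lambda^2$ with $C_1$ large. Then $\tilde Q$ has constant sign and essentially constant size. If it is positive, $\psi^2$ is convex. If it is negative, the energy $\psi_v^2-\tilde Q\psi^2$ is constant up to a bounded factor, and its mean over $|v|\le1$ is $O(|\tilde Q(0)|\,\|\psi\|^2)$. Either way (\ref{LOCAL}) holds.

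Now suppose $|\tilde Q(0)|<C_1\tilde\Lambda^2$. If $\tilde\Lambda=1$, the equation has bounded coefficients and (\ref{LOCAL}) is clear. If $\tilde\Lambda>1$, then $d=|\cos w_0|$ and $|\tilde Q'(0)|\gtrsim\tilde\Lambda^2$. Cut off $\psi$ to $|v|\le1$ and $\tilde Q$ to $|v|\le3$. The resulting error is $O(\tilde\Lambda\|\psi\|)$, so Lemma \ref{ODE} gives (\ref{LOCAL}).

\subsubsection{The case $\ell<\Lambda/10$}
We show that $|f(x,y)|\lesssim\Lambda^{11/15}$, which gives the bound $\lambda^{\frac14+\frac{11}{15}}=\lambda^{59/60}$. Here $E\ge0.9\Lambda^2$. After multiplication by $V^{-1/4}$,
$$-f''+Qf=O(1)f,\qquad Q=VT^2-E,\qquad T=\tau+s\,\n(x)\cdot L .$$

If $|\tau|\le\Lambda/4$, then $Q\le-\Lambda^2/2$. The energy ${\mathcal E}=|f'|^2-\langle Qf,f\rangle$ satisfies $|{\mathcal E}'|\lesssim{\mathcal E}$ and has mean $O(\Lambda^2)$. So $|f(x)|\lesssim1$, and (\ref{CRUDE}) gives more than we need.

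If $|\tau|>\Lambda/4$, then $T$ is definite and $|T^{-1}|\le5/\Lambda$. Since $|[T,T']|\lesssim\Lambda$, we have $|[Q,Q']|\lesssim\Lambda^3$, and Lemma \ref{ODE} applies. Let $a(x)=\pm\sqrt{E/V}$ have the sign of $\tau$. Then
$$Q=V(T+a)(T-a),\qquad Q'=T(V'T+2VT')+O(\Lambda).$$
Inverting $T+a$ and $T$, we find that $(T-a)f(x)$ and $(V'T+2VT')f(x)$ are $O(\Lambda^{7/6})$. Hence, for each $x$ and each of the two orthonormal vectors $e=\n(x)$ and $e=\n'(x)$, there is a real number $m_e$ with
\begin{equation}\label{SPIN}
|(e\cdot L-m_e)f(x)|\lesssim\Lambda^{7/6}.
\end{equation}

Given $y\in S^2$, one of the two vectors satisfies $|e\cdot y|\le1/\sqrt2$. Let $Y_m$ be an orthonormal eigenbasis of $e\cdot L$ in ${\mathcal H}_\ell$. For $0<|\vartheta|\le1$, the rotation about $e$ by the angle $\vartheta$ moves $y$ a distance $\rho\asymp|\vartheta|$. The addition theorem and the standard bound on Legendre polynomials give
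$$\Big|\sum_me^{im\vartheta}|Y_m(y)|^2\Big|=\frac{2\ell+1}{4\pi}|P_\ell(\cos\rho)|\lesssim\Lambda^{1/2}|\vartheta|^{-1/2}.$$
Integrating against $Re^{-im_e\vartheta}(1-R|\vartheta|)_+$, whose Fourier transform is a Fej\'er kernel, we get for $R\ge1$
$$\sum_{|m-m_e|\le R}|Y_m(y)|^2\lesssim(\Lambda R)^{1/2}.$$
Split $f(x)$ according to whether $|m-m_e|\le R$. By (\ref{CRUDE}) and (\ref{SPIN}),
$$|f(x,y)|\lesssim(\Lambda R)^{1/4}\Lambda^{1/4}+\Lambda^{1/2}\Lambda^{7/6}R^{-1}.$$
The choice $R=\Lambda^{14/15}$ completes the proof of Theorem \ref{MAIN}. \qed

\section{Eigenfunctions near a non-resonant orbit}

We now prove Theorem \ref{NONRES}. Write $n=2N+1$ with $N\ge5$. The frequencies of the orbit will be rationally independent, but at each energy at least one pair of them will be resonant up to a negligible error. A perturbation vanishing to infinite order on the orbit then couples each beam to a long chain of states, along which it cannot stay localized.

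\subsection{The model}
Fix rationally independent $B_1,\dots,B_N\in(0,\frac14)$. For $\theta\in\R^N$ with $1\le|\theta_i|\le4$, and with $z_i=r_ie^{i\vartheta_i}$, define a smooth metric on $\C^N\times\R$ by
$$g_\theta=\sum_i\big(dr_i^2+r_i^2(d\vartheta_i-\theta_idt)^2\big)+\Big(dt+\sum_iB_ir_i^2(d\vartheta_i-\theta_idt)\Big)^2 .$$
This is a Heisenberg metric in rotating coordinates. Its volume form is $dz\,dt$, and with $Z=\partial_t+\sum\theta_i\partial_{\vartheta_i}$,
$$\Delta_\theta=-Z^2-\sum_i\Big(\partial_{r_i}^2+r_i^{-1}\partial_{r_i}+r_i^{-2}(\partial_{\vartheta_i}-B_ir_i^2Z)^2\Big).$$
The axis $z=0$ is a geodesic. The quadratic part of the Hamiltonian there is a sum of oscillators with frequencies $\theta_i$ and $2B_i-\theta_i$. The function $V_\theta=|\partial_t|^{-2}$ has a non-degenerate maximum on the axis, since
$$|\partial_t|^2=1+\sum\theta_i(\theta_i-2B_i)r_i^2+O(|z|^4).$$

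In one plane, let $e_{\nu,m}$, for $\nu\ge0$ and $m\ge-\nu$, be the orthonormal Landau basis of $L^2(\C)$. The function $e_{\nu,m}$ is $e^{im\vartheta}$ times a real eigenfunction of $-\partial_r^2-r^{-1}\partial_r+r^{-2}(m-Br^2)^2$ with eigenvalue $2B(2\nu+1)$. For $m\ge0$,
$$e_{\nu,m}=\Big(\frac{B\,\nu!}{\pi(\nu+m)!}\Big)^{1/2}(\sqrt Br)^mL_\nu^m(Br^2)e^{-Br^2/2}e^{im\vartheta}.$$
For $\alpha=(\nu,m)\in\Z^N\times\Z^N$, let $e_\alpha$ be the product of these functions over the $N$ planes. Then $e^{ikt}e_\alpha(\sqrt{\sigma_\alpha}z)$ is an eigenfunction of $\Delta_\theta$ with eigenvalue
\begin{equation}\label{LEVELS}
E_\alpha=\sigma_\alpha^2+2\sigma_\alpha\sum_iB_i(2\nu_i+1),\qquad\sigma_\alpha=k+\theta\cdot m>0 .
\end{equation}

Consider two of the planes, positive integers $p,q$, and the function
\begin{equation}\label{HOP}
f=2(rr')^a\cos(p\vartheta+q\vartheta').
\end{equation}
Fix $\nu,\nu'$ and a maximal chain $(m,m')+l(p,q)$, $l=0,1,2,\dots$, of admissible indices. The matrix of multiplication by $f$ between the corresponding basis vectors is a Jacobi matrix $J$. It has zero diagonal and real off-diagonal entries $t_l$.

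\begin{lem}\label{JACOBI}
There is $a\in(0,\frac12)$ such that every such $J$ is essentially self-adjoint on finite sequences and has no eigenvalues.
\end{lem}

\begin{proof}
Each $t_l$ is a product of two numbers of the form $I(m)=\langle r^ae^{ip\vartheta}e_{\nu,m},e_{\nu,m+p}\rangle$. As a function of $a$, each of these is the Mellin transform of a non-zero function, so its zeros are isolated. Fix $a\in(0,\frac12)$ such that none of the countably many $I(m)$ vanishes.

For $m\ge0$,
$$I(m)=\frac{B^{-a/2}\,\nu!}{\sqrt{(\nu+m)!(\nu+m+p)!}}\int_0^\infty x^{m+\frac{p+a}2}L_\nu^m(x)L_\nu^{m+p}(x)e^{-x}dx .$$
Since $L^m_\nu(x)$ is a polynomial in $(m,x)$, the integral is $\Gamma(m+1+\frac{p+a}2)$ times a polynomial in $m$. That polynomial is asymptotic to $m^\nu/\nu!$. Indeed, after the substitution $x=m+\sqrt m\,v$, the Gamma distribution tends to the standard normal with all its moments. Both Laguerre polynomials, multiplied by $(-1)^\nu\nu!\,m^{-\nu/2}$, tend to the monic Hermite polynomial, whose mean square is $\nu!$. Stirling's formula now gives
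$$t_l=Cl^a\big(1+C'l^{-1}+O(l^{-2})\big),\qquad C>0 .$$
So $t_l$ is eventually increasing. Also $\sum1/|t_l|=\infty$, so $J$ is essentially self-adjoint by Carleman's criterion.

Let $c\ne0$ be a real solution of $t_{l-1}c_{l-1}+t_lc_{l+1}=\mu c_l$. No two consecutive entries of $c$ vanish. The Tur\'an-type quantity
$$S_l=t_l^2(c_l^2+c_{l+1}^2)-\mu t_lc_lc_{l+1}$$
satisfies $S_l-S_{l-1}=(t_l^2-t_{l-1}^2)c_l^2$. For large $l$ it is thus non-decreasing and comparable to $t_l^2(c_l^2+c_{l+1}^2)>0$. Hence $c_l^2+c_{l+1}^2\gtrsim l^{-2a}$, and $c\notin\ell^2$.
\end{proof}

\subsection{The perturbation}
We will choose positive integers $p_j,q_j$ and scales $\delta_j\in(0,\frac14)$ such that $1<q_j/p_j<2$ and
\begin{equation}\label{SCALES}
\delta_{j+1}\le\frac{\delta_j}4,\qquad j+p_j+q_j\le\delta_j^{-1/4},\qquad0<\frac{q_{j+2}}{p_{j+2}}-\frac{q_j}{p_j}\le e^{-1/\delta_{j+1}} .
\end{equation}
The ratios $q_j/p_j$ then have limits $\varpi_1$ and $\varpi_2$ along odd and even $j$. Both are irrational, since $p_j\varpi-q_j$ is non-zero and tends to $0$. We take
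\begin{equation}\label{FREQ}
\theta_2,\theta_4,\theta_5,\dots,\theta_N\in[1,2],\qquad\theta_1=-\varpi_1\theta_2,\qquad\theta_3=-\varpi_2\theta_4 .
\end{equation}
Put $\beta_j=(p_j,q_j,0,\dots,0)\in\Z^N$ for odd $j$, and $\beta_j=(0,0,p_j,q_j,0,\dots,0)$ for even $j$. Then
\begin{equation}\label{NEAR}
|\beta_j\cdot\theta|\le4p_je^{-1/\delta_{j+1}} .
\end{equation}

Let $f_j$ be the function (\ref{HOP}) with $(p,q)=(p_j,q_j)$, in the planes $(1,2)$ for odd $j$ and $(3,4)$ for even $j$. Let $r,r'$ be the radii in these planes, and put $\rho=|z_5|$. Fix a smooth non-decreasing $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Define
$$F_j(\rho)=\frac{\rho^{j+5}}{\delta_1\cdots\delta_j}\Big(\eta\big(\rho/\delta_{j+1}\big)-\eta\big(\rho/\delta_j\big)\Big),$$
$$W_j=F_j(\rho)\,f_j\;\eta(r\rho^{-3/2})\,\eta(r'\rho^{-3/2}),\qquad W=\sum_{j\ge1}W_j .$$

The function $W_j$ is supported in $\delta_{j+1}\le\rho\le2\delta_j$, so at most two terms overlap. On its support, for $|z|\le1$, each derivative costs at most a constant times $(j+p_j+q_j)\rho^{-3/2}\lesssim\rho^{-7/4}$. Hence, for $0\le l\le j$,
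\begin{equation}\label{FLAT}
|\nabla^dW_j|\le C_d\,|z|^{2a}\rho^{-7d/4}\frac{\rho^{l+5}}{\delta_1\cdots\delta_l}.
\end{equation}
So $W$ is smooth, vanishes to infinite order on $z_5=0$, and is $O(\delta_1^{3/2})$ in $C^2$. We can therefore fix $\varrho>0$, and then a bound on $\delta_1$, independently of all other choices, so that $|W|\le\frac12$ and $(1+W)V_\theta$ has negative radial derivative on $0<|z|\le2\varrho$. On this ball put
$$g=(1+W)^{-1}g_\theta .$$

\subsection{Eigenfunction mass near the orbit}

\begin{prop}\label{MIX}
Let $j\ge2$, and fix $\beta_1,\dots,\beta_j$ and $\delta_1,\dots,\delta_{j-1}$. If $\delta_j$ is small enough, the following holds for all later choices satisfying (\ref{SCALES}) and (\ref{FREQ}). Let $k\in[1/\delta_j,1/\delta_{j+1}]$ be real. Let $\phi$ have norm at most $1$ in $L^2(|z|<\varrho)$, and suppose that $e^{ikt}\phi$ solves $\Delta_g(e^{ikt}\phi)=\lambda^2e^{ikt}\phi$ there, for some real $\lambda$. Then
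$$\big|\langle\phi,k^{N/2}e_\alpha(\sqrt k\,\cdot)\rangle\big|\le1/j\qquad\text{for all }|\alpha|\le j .$$
\end{prop}

\begin{proof}
If not, there is a sequence of counterexamples with $\delta_j\to0$, hence $k\to\infty$, and with a fixed index $\alpha^0=(\nu^0,m^0)$. Extend $\phi$ by zero, and rescale unitarily to the variable $u=\sqrt kz$. Along a subsequence $\phi$ converges weakly to some $\phi_\infty\in L^2(\C^N)$. Put $c_\alpha=\langle\phi_\infty,e_\alpha\rangle$. Then $c_{\alpha^0}\ne0$.

\noindent{\it Step 1: the limit of $W$.} Put
$$F(\rho)=\frac{\rho^{j+4}\min(1,\rho/\delta_j)}{\delta_1\cdots\delta_{j-1}},\qquad\epsilon=k^{-a}F(k^{-1/2}).$$
Then $k^{-C}\lesssim\epsilon\lesssim k^{-3}$ and $F(\rho/\sqrt k)\le(1+\rho)^{j+5}F(1/\sqrt k)$. By (\ref{FLAT}), for $i\ge j-1$,
\begin{equation}\label{DOM}
|W_i|+\rho^{7/4}|\nabla W_i|\lesssim|z|^{2a}F(\rho).
\end{equation}
We may assume that $\delta_j\sqrt k\to s\in[0,\infty]$. Note that $\delta_{j-1}\sqrt k\to\infty$ and $\delta_{j+1}\sqrt k\to0$. For $i=j-1$ and $i=j$, the ratio $F_i(\rho/\sqrt k)/F(1/\sqrt k)$ converges pointwise on $\rho>0$ to a function $\Phi_i\ge0$. Moreover $\Phi_{j-1}+\Phi_j>0$, and $\Phi_{j-1}\equiv0$ if $s=\infty$. The terms with $i>j$ are supported in $|u_5|\le2k^{-1/2}$, and the two cutoffs in $r,r'$ tend to $1$ almost everywhere. So, almost everywhere,
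$$\epsilon^{-1}W(u/\sqrt k)\to w(u):=\Phi_{j-1}(|u_5|)f_{j-1}(u)+\Phi_j(|u_5|)f_j(u).$$

Call $i\in\{j-1,j\}$ {\it active} if $\Phi_i\not\equiv0$. For active $i$, (\ref{NEAR}) gives
\begin{equation}\label{ACTIVE}
\beta_i\cdot\theta=O(k^{-\infty}).
\end{equation}
For $i=j$ this is because $1/\delta_{j+1}\ge k$. For $i=j-1$ it is because $s<\infty$, so that $1/\delta_j\gtrsim\sqrt k$.

\noindent{\it Step 2: the limit equation.} Let $\chi$ be a cutoff in $|z|<\varrho$, equal to $1$ near $0$, and put $v_\alpha=\chi(z)\sigma_\alpha^{N/2}e_\alpha(\sqrt{\sigma_\alpha}z)$. After rescaling, $v_\alpha\to e_\alpha$ in $L^2$. We have
$$\Delta_g=(1+W)\Delta_\theta+\tfrac{n-2}2\nabla W\cdot\nabla .$$
Apply this to $e^{ikt}v_\alpha$. The contributions of $\chi$, and of the $W_i$ with $i\le j-2$, are exponentially small. By (\ref{DOM}), the gradient term has norm $O(k^{15/8}\epsilon)$. Since $E_\alpha\sim k^2$, dominated convergence shows that, after rescaling,
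$$(k^2\epsilon)^{-1}e^{-ikt}(\Delta_g-E_\alpha)(e^{ikt}v_\alpha)\to we_\alpha\qquad\text{in }L^2 .$$
Pair this with $\phi$ and use the symmetry of $\Delta_g$. The volume density $(1+W)^{-n/2}$ is bounded and tends to $1$ in the variable $u$. We obtain
\begin{equation}\label{LIMIT}
\frac{\lambda^2-E_\alpha}{k^2\epsilon}\,\big(c_\alpha+o(1)\big)\longrightarrow\langle\phi_\infty,we_\alpha\rangle .
\end{equation}
For $\alpha=\alpha^0$ this shows that $(\lambda^2-E_{\alpha^0})/(k^2\epsilon)$ tends to a real number $\mu$.

Let $\Gamma$ be the lattice generated by the active $\beta_i$, and consider $\alpha=(\nu,m)$ with $m\in m^0+\Gamma$. By (\ref{ACTIVE}), $\sigma_\alpha-\sigma_{\alpha^0}=O(k^{-\infty})$. If $\nu\ne\nu^0$, then (\ref{LEVELS}) and the independence of the $B_i$ give $|E_\alpha-E_{\alpha^0}|\gtrsim k\gg k^2\epsilon$. In that case (\ref{LIMIT}) forces $c_\alpha=0$. If $\nu=\nu^0$, then $E_\alpha-E_{\alpha^0}=O(k^{-\infty})$, and (\ref{LIMIT}) gives $\mu c_\alpha=\langle\phi_\infty,we_\alpha\rangle$.

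\noindent{\it Step 3: the contradiction.} The expansion of $we_\alpha$ involves only the angular momenta $m\pm\beta_i$ with $i$ active. So the restriction of $c$ to $\{\nu=\nu^0,\ m\in m^0+\Gamma\}$ is a non-zero square summable solution of
$$\sum_{i\ \rm active}x_iJ_i\,c=\mu c,\qquad x_i=\int_\C\Phi_i(|u_5|)\,|e_{\nu^0_5,m^0_5}(u_5)|^2\,du_5>0 .$$
Here the $J_i$ are Jacobi matrices as in Lemma \ref{JACOBI}. If only one index is active, this contradicts the lemma. If both are, the two matrices act on different pairs of planes, hence on different tensor factors. Their sum is then essentially self-adjoint on finite sequences. Its spectral measures on product vectors are convolutions of measures without atoms, so it has no eigenvalues either.
\end{proof}

\subsection{The global metric}
Choose $\beta_1,\beta_2$ and a small $\delta_1$. Then choose $\delta_2,\beta_3,\delta_3,\beta_4,\dots$ in this order, so that (\ref{SCALES}) holds and Proposition \ref{MIX} applies for every $j\ge2$. As $\varpi_1$ and $\varpi_2$ are irrational, the free frequencies in (\ref{FREQ}) can be chosen so that all the $\theta_i$ and $B_i$ are rationally independent.

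Write $g=h+V^{-1}(dt+{\mathcal A})^2$, where $h$, $V$ and ${\mathcal A}$ are a metric, a function and a one-form in $z$. We have $V(0)=1$ and ${\mathcal A}(0)=0$. Extend them from $|z|\le\varrho$ to the torus $X=\R^{2N}/10\Z^{2N}$ so that:
\begin{itemize}
\item $V$ is positive, has negative radial derivative on $0<|z|<1$, and is constant outside the unit ball;
\item ${\mathcal A}$ is supported in $|z|\le\frac12$.
\end{itemize}
On functions $e^{ikt}\phi$ the Laplacian acts by
$$P(k)=(d-ik{\mathcal A})^*(d-ik{\mathcal A})+k^2V,$$
with adjoints taken for the density $V^{-1/2}dvol_h$.

We can make the spectrum of $P(0)$ simple by perturbing $h$, with fixed volume form, in an open set $U$ outside the unit ball. Indeed, suppose that no such perturbation splits a multiple eigenvalue to first order. Then for two orthogonal real eigenfunctions, the symmetric product $d\phi_1\cdot d\phi_2$ is a multiple of $h$ on $U$. It has rank at most two, so it vanishes. One of the eigenfunctions is then constant, hence zero, on an open set, which contradicts unique continuation. Baire's theorem now gives the claim, as in \cite{U}.

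Let $M=X\times\R/(2\pi/\kappa)\Z$. By Lemma \ref{MULT} with $\mu=1$, we can choose $\kappa$ so that every eigenfunction has the form
\begin{equation}\label{TWO}
e^{ikt}\phi_++e^{-ikt}\phi_-,
\end{equation}
and so that $\kappa$ is rationally independent of the $\theta_i$ and $B_i$. Since $W$ is flat at $z=0$, the circle $z=0$ is a closed geodesic with multipliers $e^{\pm2\pi i\theta_i/\kappa}$ and $e^{\pm2\pi i(2B_i-\theta_i)/\kappa}$. It is therefore stable elliptic and non-resonant.

\subsection{Proof of Theorem \ref{NONRES}}
By (\ref{TWO}) and complex conjugation, it is enough to treat normalized eigenfunctions $e^{ikt}\phi$ with $k\ge0$. Note that $k\lesssim\lambda$.

\begin{lem}\label{BALLS}
For each fixed $R$, the mass of $\phi$ in a ball of radius $R\lambda^{-1/2}$ in $X$ tends to $0$ as $\lambda\to\infty$, uniformly in the centre.
\end{lem}

\begin{proof}
Suppose that along a sequence the mass in $B(z_\lambda,R\lambda^{-1/2})$ is bounded below, and that $z_\lambda\to z_*$. Remove the constant form ${\mathcal A}(z_\lambda)$ by a local gauge transformation, and rescale unitarily to $u=\sqrt\lambda(z-z_\lambda)$. The equation $\lambda^{-1}(P(k)-\lambda^2)\phi=0$ becomes
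$$(K_\lambda+\mu_\lambda+\xi_\lambda\cdot u)\phi=0,\qquad\mu_\lambda=\frac{k^2V(z_\lambda)-\lambda^2}{\lambda},\qquad\xi_\lambda=\frac{k^2\,dV(z_\lambda)}{\lambda^{3/2}} .$$
Here $K_\lambda$ is a second order operator, symmetric for the rescaled density. Its coefficients are bounded in $C^\infty_{loc}$, and its leading part tends to the constant coefficient Laplacian of $h(z_*)$.

Suppose first that $\hbar^{-2}:=|\mu_\lambda|+|\xi_\lambda|\to\infty$ along a subsequence. Multiplying by $\hbar^2$ gives a semiclassical equation whose symbol tends to $|\zeta|^2+\mu_*+\xi_*\cdot u$, with $|\mu_*|+|\xi_*|=1$. A semiclassical measure of the sequence is finite, is supported in the zero set of this symbol, and is invariant under its flow \cite[Ch.~5]{Z}. It is non-zero, by the lower bound on the mass and ellipticity at large $\zeta$. But every trajectory in the zero set escapes to infinity, which is a contradiction.

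So $\mu_\lambda$ and $\xi_\lambda$ are bounded. It follows that $k^2/\lambda^2\to1/V(z_*)$ and $|dV(z_\lambda)|\lesssim\lambda^{-1/2}$. By elliptic estimates, a subsequence of the rescaled functions converges in $L^2_{loc}$ to a non-zero $L^2$ solution of the limiting equation.

If $z_*\ne0$, then $z_*$ is not in the open unit ball, so the Hessian of $V$ and the magnetic field vanish there. The limiting equation is then $(|D|^2+\mu_*+\xi_*\cdot u)\phi_\infty=0$. Taking the Fourier transform shows that it has no non-zero $L^2$ solution.

Hence $z_*=0$ and $k/\lambda\to1$. Since the maximum of $V$ is non-degenerate, $|z_\lambda|\lesssim\lambda^{-1/2}$. As ${\mathcal A}(0)=0$, the gauge factor has bounded frequency in $u$. So a subsequence of $k^{-N/2}\phi(u/\sqrt k)$ has a non-zero weak limit, and some $e_\alpha$ is not orthogonal to it. This contradicts Proposition \ref{MIX}, because $k\in[1/\delta_j,1/\delta_{j+1}]$ with $j\to\infty$.
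\end{proof}

Let $\varsigma$ be a unit geodesic segment and put $r=\lambda^{-1/2}$. Let ${\mathfrak m}$ be the projection to $X$ of arc length on $\varsigma$. Each point of the $r$-tube around $\varsigma$ lies within $2r$ of a subarc of length $r$. By Fubini's theorem, the circle over $z\in X$ therefore meets the tube in a set of length $O({\mathfrak m}(B(z,Cr)))$. For $\epsilon>0$, the set of $z$ with ${\mathfrak m}(B(z,Cr))>\epsilon$ is covered by at most $1/\epsilon$ balls of radius $2Cr$. Since $|e^{ikt}\phi|$ does not depend on $t$, Lemma \ref{BALLS} bounds the mass in the tube by $C\epsilon+\epsilon^{-1}o(1)$, uniformly in $\varsigma$. This proves (\ref{KN}), and with it Theorem \ref{NONRES}. \qed

\medskip
\noindent{\bf Remark}: Two restricted forms of the conjecture are not settled here. One is the case of surfaces. The other is the $L^\infty$ statement for non-resonant orbits: Theorem \ref{NONRES} excludes eigenfunctions that concentrate like Gaussian beams, but not large values arising from a different kind of focusing. In Theorems \ref{MAIN} and \ref{NONRES} we claim only linear stability.

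\end{document}
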